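\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Mock modular supercharacters of affine superalgebras and admissibility}
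\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Kac and Wakimoto showed that the supercharacters of atypical principal admissible modules over $\hat{s\ell}_{2|1}$ and $\hat{osp}_{3|2}$ become modular after adding Zwegers' corrections. We prove a converse in arbitrary rank. For a basic Lie superalgebra of positive defect, an irreducible highest weight module of non-critical level over its affinization must be admissible if a correction of this kind makes its supercharacter modular. We leave out only $osp_{2m+1|2n}$, $n\geq2$, at one sign of the shifted level, and $D(2,1;a)$ with $a\notin\QQ$. For $s\ell_{2|1}$ and $osp_{3|2}$ we obtain the exact range of the Kac--Wakimoto theorem: the modification exists if and only if the module is admissible, and the modified supercharacters of each level span an $SL_2(\ZZ)$-invariant space, whose dimension we compute. For atypical modules over $\hat{s\ell}_{n|1}$ and $\hat{osp}_{2|2n}$ the converse holds for arbitrary continuous corrections.

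\section{Introduction}

Let $\fg$ be a basic Lie superalgebra of positive defect, with Cartan subalgebra $\fh$ and an invariant form $(.|.)$ which is rational on the roots (so $a\in\QQ$ for $D(2,1;a)$). We choose the positive roots by a regular real element of $\fh$. For the affine Lie superalgebra $\hat\fg=\fg[t,t^{-1}]\oplus\CC K\oplus\CC d$ we use the notation of \cite{KW2}. Thus points of $\hat\fh$ are written as $2\pi i(-\tau d+z+tK)$, $X$ is the domain $\Im\tau>0$, $q=e^{2\pi i\tau}$, and $\hat R^+$, $\hat R^-$ are the denominator and the superdenominator.

Let $L=L(\Lambda)$ be an irreducible highest weight $\hat\fg$-module of level $k$, with $\kappa:=k+h^\vee\neq0$. Adding a multiple of $\delta$ to $\Lambda$, we assume that $\lambda:=\Lambda+\hat\rho$ satisfies $(\lambda|\lambda)=0$. Then the \emph{numerator}
\[ N_L=\hat R^-\ch^-_L \]
is the product of the normalized superdenominator and the normalized supercharacter. The first factor is a Jacobi form, so modular properties of the supercharacter are those of $N_L$.

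For affine Lie algebras, Kac and Wakimoto proved that admissible characters are modular, and conjectured that no others are \cite{KW0}. For superalgebras the numerators of atypical admissible modules are mock theta functions. The main result of \cite{KW2} (Theorems 2.9 and 5.12), which extends \cite{KW1}, says that after adding Zwegers' real analytic corrections \cite{Z} they span an $SL_2(\ZZ)$-invariant space. It concerns principal admissible modules over $\hat{s\ell}_{2|1}$ and $\hat{osp}_{3|2}$, under coprimality and parity conditions on the level. Tame integrable modules of higher rank are treated in \cite{KW3}, and further families in \cite{KW4}. These results start from explicit character formulae (see \cite{GK3}), and they are all sufficient conditions. In the present paper we ask which modules can be modified at all.

To state the answer we need some definitions. If $\kappa$ is real and negative, we change the sign of the form, so that $\kappa$ becomes positive. Write $\fg_{\bar0}=\fk\oplus\fk'$, where $\fk$ and $\fk'$ are the ideals on whose real Cartan subspaces $\fh^+$ and $\fh^-$ the form is positive and negative definite, respectively. Let $\hat\fk=\fk[t,t^{-1}]+\hat\fh$. A real root $\alpha$ of $\hat\fk$ is \emph{integral} if $\Lambda(\alpha^\vee)\in\ZZ$. We call $L$ \emph{admissible} if it is admissible over $\hat\fk$ in the sense of \cite{KW0}. This means that $\kappa\in\QQ_{>0}$, the integral roots span $\fh^+$ modulo $\delta$, and every irreducible $\hat\fk$-subquotient of $L$ has a regular dominant shifted highest weight. Up to the spanning condition, these are the snowflake, or quasi-admissible, modules of \cite{GS}, \cite{GK4}, taken with respect to $\hat\fk$.

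We consider functions on $X$ of degree $\kappa$, and omit their factor $e^{2\pi i\kappa t}$. The elliptic transformations are
\begin{equation}\label{eq:ell}
(t_\gamma f)(\tau,z)=q^{\kappa(\gamma|\gamma)/2}e^{2\pi i\kappa(\gamma|z)}f(\tau,z+\tau\gamma),\qquad (p_\gamma f)(\tau,z)=f(\tau,z+\gamma).
\end{equation}
Let $\Gamma\subset\fh^+$ be the lattice on which all roots of $\fg$ take integer values. We call $f$ \emph{elliptic} if it is fixed by $t_\gamma$ and $p_\gamma$ for all $\gamma$ in a subgroup of finite index of $\Gamma$. Zwegers' corrections are elliptic, since in the variables of $\fh^+$ they are theta functions.

We call $f$ \emph{modular} if it lies in a finite-dimensional space which is invariant under the action of $SL_2(\ZZ)$ of weight $\frac12\dim\fh$, and on which $T:\tau\mapsto\tau+1$ is diagonalizable. (In half-integer weight we pass to the double cover.) The modified numerators of \cite{KW2} are modular in this sense. Finally, $L$ is \emph{modifiable} if $N_L$ extends meromorphically to $X$ and $N_L+C$ is modular for some elliptic function $C$. No regularity is required of $C$.

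Our main result is that \emph{every modifiable module is admissible} (Theorem \ref{th:main}). We make no assumption on the highest weight, on its atypicality, or on the non-critical level. On $\fg$ we assume that
\begin{equation}\label{eq:H}
\text{if $\fh^+$ contains an odd root of $\fg$, then $\dim\fh^+=1$.}
\end{equation}
This fails only for $\fg=osp_{2m+1|2n}$ with $n\geq2$ and $\fk=sp_{2n}$.

When $\dim\fh^-=1$ and $\fg\neq ps\ell_{2|2}$, we show that every admissible module is modifiable by Zwegers' corrections (Theorem \ref{th:suff}). For the two superalgebras of \cite{KW2} this settles the question at all non-critical levels. In that case we also prove that the modified supercharacters of a given level span an $SL_2(\ZZ)$-invariant space, and we find its dimension (Theorem \ref{th:rank2}).

One may ask whether corrections of a different shape would produce more examples. For atypical modules over $\hat{s\ell}_{n|1}$ and $\hat{osp}_{2|2n}$ they do not: if $N_L+C$ is modular for \emph{any} continuous $C$, then $L$ is admissible (Theorem \ref{th:cont}). We do not prove this stronger statement for other $\fg$, in particular for $osp_{3|2}$. Nor do we construct modifications when $\dim\fh^->1$.

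The proofs use no character formula for $L$. The main step is to find a block of $\hat\fk$ in which $L$ has an irreducible component (Proposition \ref{prop:block}). The block is chosen by an extremal principle, in the spirit of Vogan's lowest $K$-types \cite{V}. The Kashiwara--Tanisaki formula shows that this component is admissible, and Enright functors, used as in \cite{GS}, carry admissibility over to all of $L$.

\section{Restriction of highest weight $\hat\fg$-modules to $\hat\fk$.}
\label{sec:res}

In this section $\kappa>0$. Write $\fk=\bigoplus\fk_i$, with $\fk_i$ simple or one-dimensional. We give each $\fk_i$ its own central element $K_i$, which acts on $\hat\fg$-modules as $K$. Then $\hat\fk$ has a Weyl vector $\hat\rho_\fk$, a denominator $\hat R_\fk$, and an affine Weyl group $W$. Let $W_L\subset W$ be generated by the reflections in the integral roots. We denote by $M_\fk(\xi)$ and $L_\fk(\xi)$ the Verma module and the irreducible module of highest weight $\xi-\hat\rho_\fk$. Put
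\begin{equation}\label{eq:F}
F^\pm=\frac{\hat R_\fk}{\hat R^\pm}=e^{\hat\rho_\fk-\hat\rho}\,\frac{\prod_\beta(1\pm e^{-\beta})}{\prod_\alpha(1-e^{-\alpha})},\qquad G_L=\hat R_\fk\,\ch^-_L=N_LF^-.
\end{equation}
Here $\beta$ runs over the positive odd roots of $\hat\fg$, and $\alpha$ over the positive roots of $\fk'[t,t^{-1}]$, with multiplicities. Let $\Omega\subset X$ be the domain where $\Re\alpha>0$ for all these $\alpha$.

In the variables of $\fh^+$, the function $F^\pm$ is a product of Jacobi theta functions, one for each positive odd root of $\fg$. Hence $F^+$ is fixed by $W$ and by the $t_\gamma$, $\gamma\in\Gamma$, and $F^-$ is fixed up to sign. Here $t_\gamma$ acts in the appropriate degree. Let $\cE$ be the set of exponents of $F^+$, and put $\Sigma=W\lambda+\cE$. All elements of $\Sigma$ are positive on all the $K_i$.

For $x=x^++x^-\in\fh^+\oplus\fh^-$, where $x^+=\sum x_i$ with $x_i\in\fk_i$, put
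\[ \hat x=d+x-\tfrac12\textstyle\sum_i|x_i|^2K_i,\qquad \xi[x]=\Re\xi(\hat x). \]
Let $B$ be the set of $x$ with $\alpha[x]>0$ for all the roots $\alpha$ in (\ref{eq:F}). The group generated by $W$ and the $t_\gamma$ acts on $B$ by affine isometries in $x^+$, and $(w\xi)[wx]=\xi[x]$. For $\mu$ in the orbit of $\lambda$ under this group we have
\begin{equation}\label{eq:par}
\mu[x]=c(x^-)-\frac1{2\kappa}\,|\mu^+-\kappa x^+|^2,
\end{equation}
where $\mu^+$ is the projection of $\Re\mu$ to $\fh^+$, and $c(x^-)$ does not depend on $\mu$. Fix $x_0\in B$ such that all positive roots of $\hat\fg$ are positive on $\hat x_0$.

\begin{lemma}\label{lem:res}
\begin{list}{}{}
\item (1) There are $c_1,c_2>0$, locally uniform in $x\in B$, such that $\xi[x]\leq c_1\xi[x_0]+c_2$ for all $\xi\in\Sigma$. Only finitely many $\xi\in\Sigma$ have $\xi[x_0]$ above a given bound.
\item (2) Write $e^\lambda F^+=\sum_{j\geq1}e^{\xi_j}$, with $\xi_j[x_0]$ non-increasing. Then $L$ has an increasing $\hat\fk$-filtration whose $j$-th factor is a quotient of $M_\fk(\xi_j)$. The exponents of $G_L$, and the $\xi$ for which $L_\fk(\xi)$ is a subquotient of $L$, lie in $W_L\lambda+\cE$.
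\item (3) The series $G_L$ converges absolutely to a holomorphic function on $\Omega$.
\item (4) Let $0\neq\gamma\in\Gamma$ be orthogonal to all integral roots, and let $x\in B$. Then the maximum of $\xi[x]$ over the exponents $\xi$ of $t_{j\gamma}G_L$ tends to $-\infty$ as $j\to\infty$.
\end{list}
\end{lemma}

\begin{proof}
For $W\lambda$, claim (1) follows from (\ref{eq:par}). For $\cE$ it holds because, for small $c_1$, every root $\alpha$ occurring in (\ref{eq:F}) satisfies $\alpha[x]\geq c_1\alpha[x_0]$, with finitely many odd exceptions. Adding the two estimates gives (1).

The Verma module over $\hat\fg$ is free over the negative part of $U(\hat\fk)$, with a basis of vectors of weights $\xi_j-\hat\rho_\fk$. The submodules generated by the initial segments of this basis form a filtration with factors $M_\fk(\xi_j)$. Its image in $L$ is the required filtration. The last assertion of (2) follows from the linkage principle \cite{KK} and from $W\cE=\cE$.

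The series $G_L$ converges absolutely at $y\hat x_0$ for all $y>0$, since $\hat R_\fk$ and the Verma character do. So (3) follows from (1) and (2); cf.\ \cite{GK2}. In (4) the exponents lie in $t_{j\gamma}W_L\lambda+\cE$. For $\mu\in t_{j\gamma}W_L\lambda$ we have $(\mu^+|\gamma)=(\lambda^+|\gamma)+j\kappa|\gamma|^2$, so (\ref{eq:par}) applies.
\end{proof}

Let $\cS$ be a $W$-stable subset of $\Sigma$, or of a finite union of such sets. Let $\cO(\cS)$ be the category of weight modules, over $\hat\fk$ or over $\hat\fg$, with character of the form $\sum_{\xi\in\cS}n_\xi\,\ch L_\fk(\xi)$, $n_\xi\in\ZZ_{\geq0}$. By Lemma \ref{lem:res}(1), such a module $V$ has an increasing filtration by highest weight $\hat\fk$-modules. By \cite{DGK} it is a direct sum of $\hat\fk$-modules $V^{[\xi]}$, indexed by the $W$-orbits in $\cS$, such that all irreducible subquotients of $V^{[\xi]}$ have the form $L_\fk(w\xi)$.

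The module $L$ is isomorphic to its contragredient dual $L^\vee$. Hence the even and odd parts of each $L^{[\xi]}$ are self-dual. Recall that a self-dual highest weight module is irreducible.

Every generic $x\in B$ with $x^+$ in the fundamental alcove of $\hat\fk$ defines a system of positive roots of $\hat\fg$. These systems differ by odd reflections. By Lemma \ref{lem:res}(1), an irreducible $\hat\fg$-module in $\cO(\cS)$ is a highest weight module for each of them.

Next we recall the twisting functors \cite{Ar}, \cite{AS}. Let $\alpha$ be a simple root of $\hat\fk$, with root vectors $e_\alpha$, $f_\alpha$, and let $U$ be $U(\hat\fg)$ or $U(\hat\fk)$. Let $S_\alpha$ be the bimodule $U[f_\alpha^{-1}]/U$, with the left action twisted by the standard lift of the reflection $r_\alpha$. Put $T_\alpha V=S_\alpha\otimes_UV$. Its right adjoint $T^*_\alpha$ sends $V$ to the sum of the weight spaces of $\mathrm{Hom}_U(S_\alpha,V)$.

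\begin{lemma}\label{lem:tw}
\begin{list}{}{}
\item (1) $T_\alpha$ is right exact, and $T_\alpha$, $T^*_\alpha$ commute with restriction from $\hat\fg$ to $\hat\fk$.
\item (2) $T_\alpha M_\fk(\xi)$ has the character of $M_\fk(r_\alpha\xi)$, and is isomorphic to it if $\xi(\alpha^\vee)\notin\ZZ_{<0}$.
\item (3) $T_\alpha$ and $T_\alpha^*$ preserve every category $\cO(\cS)$.
\item (4) On the modules in $\cO(\cS)$ on which $\alpha^\vee$ has no integer eigenvalues, $T_\alpha$ is an equivalence. It sends $L_\fk(\xi)$ to $L_\fk(r_\alpha\xi)$ and acts on $\hat R_\fk\,\ch^-$ by $r_\alpha$.
\end{list}
\end{lemma}

\begin{proof}
On either side, $U[f_\alpha^{-1}]/U$ is induced from the $\CC[f_\alpha]$-module $\CC[f_\alpha^{\pm1}]/\CC[f_\alpha]$. This gives (1), and reduces (2) to $s\ell_2$. There it follows from the formula $e_\alpha f_\alpha^{-n}v=-n(\xi(\alpha^\vee)+n)f_\alpha^{-n-1}v$ for the highest weight vector $v$.

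Applying (1) and (2) to a highest weight filtration gives (3) for $T_\alpha$. A weight vector of $T^*_\alpha V$ is a sequence $(v_n)_{n\geq1}$ of weight vectors of $V$ with $e_\alpha v_1=0$ and $e_\alpha v_{n+1}=v_n$. So the weight spaces of $T_\alpha^*V$ are dual to those of $T_\alpha(V^\vee)$, which gives (3) for $T^*_\alpha$.

In (4), the module is a direct sum of irreducible Verma modules over $s\ell_2$, and on these the adjunction maps are bijective. The remaining claims follow from (2). (In this case $T_\alpha$ plays the role of the Enright functor of \cite{GS}.)
\end{proof}

Let $\alpha$ be a simple root of the integral root system. If it is not simple for $\hat\fk$, choose a simple root $\alpha'$ of $\hat\fk$ with $(\alpha|\alpha')>0$. Then $\alpha'$ is not integral. So $r_{\alpha'}$ keeps all positive integral roots positive, and it lowers the height of $\alpha$. By induction we obtain the following (cf.\ \cite{GS}):
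\begin{equation}\label{eq:En}
\parbox{0.85\textwidth}{a composite of equivalences from Lemma \ref{lem:tw}(4) acts by an element $w\in W$ for which $w\alpha$ is a simple root of $\hat\fk$.}
\end{equation}

\begin{lemma}\label{lem:prop}
If $L$ has a $\hat\fk$-submodule $L_\fk(\xi)$ with $\xi$ regular dominant, then $\xi'$ is regular dominant for every subquotient $L_\fk(\xi')$ of $L$.
\end{lemma}

\begin{proof}
We must show that $\xi'(\alpha^\vee)>0$ for every simple integral root $\alpha$. By (\ref{eq:En}) we may assume that $\alpha$ is simple for $\hat\fk$. Then $f_\alpha$ is locally nilpotent on $L_\fk(\xi)$. The vectors killed by a power of $f_\alpha$ form a $\hat\fg$-submodule, so $f_\alpha$ is locally nilpotent on $L$. Hence it is locally nilpotent on $L_\fk(\xi')$.
\end{proof}

\section{Elliptic transformation properties of numerators of $\hat\fk$-modules.}

Let $\kappa\in\QQ_{>0}$, and assume that the integral roots span $\fh^+$ modulo $\delta$. Then $\fk$ is semisimple and the weights of $L$ are rational on $\Gamma$. The group $W_L$ is a product of irreducible affine Weyl groups, and it contains $t_\gamma$ for all $\gamma$ in a subgroup of finite index of $\Gamma$.

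Let $L_\fk(\xi)$ be a subquotient of $L$. Write $\xi=y\xi_0$, where $\xi_0$ is dominant for $W_L$, with stabilizer $W_0$, and $y$ is the longest element of $yW_0$. The group $W_0$ is a finite parabolic subgroup of $W_L$. Let $c(w)$ be the coefficient of $e^{w\xi_0}$ in $\hat R_\fk\,\ch L_\fk(\xi)$. We use two known facts.
\begin{list}{}{}
\item (i) The numbers $(-1)^{\ell(w)}c(w)$, where $w$ runs over the shortest representatives of $W_L/W_0$, are either all $\geq0$ or all $\leq0$.
\item (ii) If $W_0=1$, then $c(w)\neq0$ if and only if $w\geq y$ in the Bruhat order.
\end{list}
Indeed, by \cite[Theorem 1.1]{KT1} the multiplicities of irreducible modules in Verma modules are the values at $1$ of the Kazhdan--Lusztig polynomials of $W_L$, indexed by longest coset representatives. The entries of the inverse matrix are values at $1$ of inverse parabolic Kazhdan--Lusztig polynomials, with signs given by the parity of the difference of lengths. These polynomials have non-negative coefficients \cite{KT2}. For $W_0=1$ and $w\geq y$ they have constant term $1$.

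\begin{proposition}\label{prop:Lie}
If $\hat R_\fk\,\ch L_\fk(\xi)$ is fixed by $t_\gamma$ for all $\gamma$ in a subgroup $\Gamma'\subset\Gamma$ of finite index, then $\xi$ is regular dominant.
\end{proposition}

\begin{proof}
Shrinking $\Gamma'$, we may assume that these $t_\gamma$ lie in $W_L$ and have even length. Let $u\in W_0$. The simple roots $\alpha$ of $W_0$ are linearly independent modulo $\delta$. So we can choose $\gamma\in\Gamma'$ such that all the roots
\[ t_\gamma yu\alpha=yu\alpha-(yu\alpha|\gamma)\delta \]
are positive. Then $t_\gamma yu$ is the shortest element of its coset, and $c(t_\gamma yu)=c(y)=1$. By (i), the sign $(-1)^{\ell(y)+\ell(u)}$ does not depend on $u$. Hence $W_0=1$.

Proper parabolic subgroups of an irreducible affine Weyl group are finite, so a sufficiently long reduced word in such a group contains any given word as a subword. Hence $t_\gamma\geq y$ for some $\gamma\in\Gamma'$. By (ii), $c(1)=c(t_\gamma)\neq0$, and therefore $y=1$.
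\end{proof}

\section{Admissibility of modules with modular modified supercharacters.}

\begin{proposition}\label{prop:block}
Assume (\ref{eq:H}). Let $\kappa\in\QQ_{>0}$, and let the integral roots span $\fh^+$ modulo $\delta$. Then there is $\Xi$ such that the even or the odd part of $L^{[\Xi]}$ is an irreducible $\hat\fk$-module. If $\fh^+$ contains no odd root, then $L^{[\Xi]}$ itself is irreducible.
\end{proposition}

\begin{proof}
Let $\cS$ be the smallest $W$-stable set with $L\in\cO(\cS)$. Throughout the proof $x^-=x_0^-$ is fixed, and only $x^+$ varies.

\emph{Step 1: an extremal point.} Put
\[ \nu(x)=\max_{\xi\in\cS}\xi[x],\qquad\varphi(x)=\max_{\phi\in\cE}\phi[x]. \]
These functions are $W$-invariant, and they are continuous by Lemma \ref{lem:res}(1). Since $\fk$ is semisimple, $\nu-\varphi$ attains its maximum $c_*$ at a point $x_*$ of the closed fundamental alcove. Call $\zeta\in\cS$ \emph{top} if $\zeta[x_*]=\nu(x_*)$. There are finitely many top elements. Let $\cE_*$ be the finite set of $\phi\in\cE$ with $\phi[x_*]=\varphi(x_*)$. We claim that for every top $\zeta$ and all $x$,
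\begin{equation}\label{eq:top}
\zeta[x]\leq c_*-\tfrac\kappa2|x-x_*|^2+\max_{\phi\in\cE_*}\phi[x].
\end{equation}
Indeed, $(\zeta-\phi)(K_i)=\kappa$ for all $i$, so the quadratic terms on the two sides agree. The left side minus the right side is therefore a minimum of linear functions of $x-x_*$. Near $x_*$ the maximum in (\ref{eq:top}) equals $\varphi(x)$, so this difference is at most $\frac\kappa2|x-x_*|^2$ there. Being positively homogeneous of degree one, it is $\leq0$ everywhere.

Let $\hat\fg=\fu^-\oplus\fl\oplus\fu^+$ be the decomposition by the signs of the eigenvalues of $\hat x_*$. Then $\fl$ is finite-dimensional, and $\fl_{\bar0}\subset\hat\fk$. Let $\psi$ be a weight of the supersymmetric algebra $\Psi$ of $\fu^-/(\fu^-\cap\hat\fk)$.

An element of $\cE_*$ is obtained from (\ref{eq:F}) by choosing the term $e^{-\beta}$ in every factor with $\beta[x_*]<0$, and the term $1$ in every factor whose root is positive at $x_*$. Hence $\cE_*+\psi\subset\cE$, and (\ref{eq:top}) gives
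\[ (\zeta+\psi)[x]\leq c_*-\tfrac\kappa2|x-x_*|^2+\varphi(x). \]
Suppose that $w(\zeta+\psi)$ is top for some $w\in W$. Taking $x=w^{-1}x_*$, we find $w^{-1}x_*=x_*$, and then $\psi[x_*]=0$. We have shown:
\begin{equation}\label{eq:key}
\text{if $\zeta$ is top and $\zeta+\psi$ is $W$-conjugate to a top element, then $\psi=0$.}
\end{equation}

\emph{Step 2: a singular vector.} Choose $h_1\in\fh^-$ on which no root of $\fg$ outside $\fh^+$ vanishes. Let $\Xi$ be a top element for which the pair $(\Re\Xi(h_1),\,\Xi[x_0])$ is lexicographically maximal. Then $\Xi(\alpha^\vee)\geq0$ for all simple roots $\alpha$ of $\hat\fk$, since otherwise $r_\alpha\Xi$ would be a top element with a larger pair.

Choose a non-zero map $M_\fk(\xi)\to L^{[\Xi]}$, homogeneous with respect to parity. Write $\xi=r_{\alpha_1}\cdots r_{\alpha_s}\Xi$ with a reduced word, and put $\mathcal T=T_{\alpha_1}\cdots T_{\alpha_s}$. By Lemma \ref{lem:tw}(2), $M_\fk(\xi)=\mathcal TM_\fk(\Xi)$. By adjunction, the $\hat\fg$-module $V=T^*_{\alpha_s}\cdots T^*_{\alpha_1}L$ contains a homogeneous $\hat\fk$-singular vector $v\neq0$ of weight $\Xi-\hat\rho_\fk$.

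By Lemma \ref{lem:tw}(3), $V\in\cO(\cS)$. So every weight of $V$ is obtained from an element of $\cS-\hat\rho_\fk$ by subtracting positive roots of $\hat\fk$. By the choice of $\Xi$, the vector $v$ is therefore killed by $\fu^+$. It is also killed by the root spaces of $\fl$ which are lexicographically positive on $(h_1,\hat x_0)$.

\emph{Step 3: the submodule generated by $v$.} Put $Z_0=U(\fl)v$ and $Z=U(\hat\fg)v$. The module $Z_0$ has a finite filtration by highest weight $\fl_{\bar0}$-modules. Their shifted highest weights $\zeta$ are obtained from $\Xi$ by adding sets of distinct lexicographically negative odd roots of $\fl$, each set being used at most once. Since $Z_0$ lies in the highest eigenspace of $\hat x_*$ in $V$, the weight $\zeta$ of each non-zero factor belongs to $\cS$ and is top.

The module $Z$ is a quotient of the module induced from the $(\fl+\fu^+)$-module $Z_0$, which is $U(\fu^-\cap\hat\fk)\otimes\Psi\otimes Z_0$. So $Z$ has a filtration by highest weight $\hat\fk$-modules, with shifted highest weights $\zeta+\psi$. By (\ref{eq:key}), only the factors with $\psi=0$ contribute to $Z^{[\Xi]}$. Such a factor must also satisfy $\zeta(h_1)=\Xi(h_1)$, because $W$ fixes $h_1$.

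If $\fh^+$ contains no odd root, this forces $\zeta=\Xi$, and $Z^{[\Xi]}$ is a quotient of $M_\fk(\Xi)$. Otherwise, by (\ref{eq:H}), at most one pair $\pm\beta$ of odd roots of $\fl$ vanishes on $h_1$. The only other possible factor then has $\zeta=\Xi-\beta$, and its parity is opposite to that of $v$. In both cases the part of $Z^{[\Xi]}$ having the parity of $v$ is a quotient of $M_\fk(\Xi)$.

\emph{Step 4: conclusion.} The inclusion $Z\subset V$ corresponds by adjunction to a non-zero map of $\hat\fg$-modules $\mathcal TZ\to L$. It is surjective, because $L$ is irreducible. The functor $\mathcal T$ is right exact, and it respects parity and the decomposition by $W$-orbits. Hence $L^{[\Xi]}$, or in the second case its part containing the image of $M_\fk(\xi)$, is a non-zero quotient of $\mathcal TM_\fk(\Xi)=M_\fk(\xi)$. Being self-dual, it is irreducible.
\end{proof}

The next lemma passes from modular to elliptic transformations. In it $\kappa$ is any non-zero complex number, and $\mathcal F$ is either the space of almost everywhere defined functions of degree $\kappa$ on $X$, or its quotient by the continuous functions.

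\begin{lemma}\label{lem:mod}
Let $0\neq\gamma\in\Gamma$, and let $N\in\mathcal F$ be a non-zero eigenvector of $p_\gamma$. Suppose that $C\in\mathcal F$ is fixed by $t_\gamma$ and $p_\gamma$, and that $f=N+C$ is modular. Then $\kappa\in\QQ$, and $t_{n\gamma}N=N$ for some $n\geq1$.
\end{lemma}

\begin{proof}
Put $t=t_\gamma$, $p=p_\gamma$ and $\omega=e^{\pi i\kappa(\gamma|\gamma)}$, so that $pt=\omega^2tp$. Conjugation by $SL_2(\ZZ)$ permutes the operators $\omega^{jl}t^jp^l$ as it permutes the pairs $(j,l)$. In particular, some conjugate $A$ of $T^{\pm1}$ satisfies $A^jpA^{-j}=\omega^jt^jp$. Since $A$ acts invertibly on a finite-dimensional space containing $f$, for some $r$ we have
\begin{equation}\label{eq:rel}
f\in\CC Af+\dots+\CC A^rf.
\end{equation}

Suppose that $\kappa\notin\QQ$. Then $\omega$ is not a root of unity, so $C=0$. For $j\geq1$, the vectors $t^mA^jN$, $m\in\ZZ$, are eigenvectors of $t^jp$ with distinct eigenvalues. They form a basis of an irreducible module over the algebra generated by $t^{\pm1},p^{\pm1}$. The operator $p$ shifts $m$ by $-j$, so it has no eigenvector in this module. A finite sum of such modules is a direct sum of some of them, so $p$ has no eigenvector there either. This contradicts (\ref{eq:rel}).

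So $\kappa\in\QQ$. Replacing $\gamma$ by a multiple, we may assume that $\omega=1$. Let $pN=\chi N$. Then $A^jf$ is killed by $\Pi_j=(t^jp-\chi)(t^jp-1)$. By (\ref{eq:rel}), $f$ is killed by both $\Pi_0$ and $\Pi_1\cdots\Pi_r$, and these have finitely many common zeros in $(\CC^\times)^2$. Hence $f$ generates a finite-dimensional space under $t^{\pm1}$, $p^{\pm1}$ and $SL_2(\ZZ)$.

The joint eigenvalues of $t$ and $p$ on this space form a finite $SL_2(\ZZ)$-stable subset of $(\CC^\times)^2$, so they are roots of unity. Replacing $\gamma$ by a multiple once more, we make $t$ and $p$ unipotent on it. If $\chi\neq1$, then $\Pi_0f=0$ gives $0=(p-1)f=(\chi-1)N$, which is absurd. So $\chi=1$ and $pf=f$.

Write $f=\sum f_i$, where $Af_i=a_if_i$ with distinct $a_i$. Since $t^jp$ fixes $A^jf$,
\[ (j\log t+\log p)\textstyle\sum_ia_i^{\,j}f_i=0\quad\text{for all }j\in\ZZ. \]
The sequences $a_i^{\,j}$ and $ja_i^{\,j}$ are linearly independent, so $(\log t)f_i=0$ for all $i$. Thus $tf=f$, and $tN=N$.
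\end{proof}

\begin{theorem}\label{th:main}
Let $L$ be an irreducible highest weight $\hat\fg$-module of non-critical level, and assume (\ref{eq:H}).
\begin{list}{}{}
\item (1) If $L$ is modifiable, then $L$ is admissible.
\item (2) For $\kappa\in\QQ_{>0}$, the numerator $N_L$ is elliptic on $\Omega$ if and only if $L$ is admissible.
\end{list}
\end{theorem}

\begin{proof}
If $L$ is admissible, then $G_L$ is $W_L$-anti-invariant, by the character formula of \cite{KW0} for its $\hat\fk$-subquotients. The weights of $L$ are rational on $\Gamma$. Hence $N_L=G_L/F^-$ is elliptic.

If $L$ is modifiable, then Lemma \ref{lem:mod} shows that $\kappa\in\QQ_{>0}$ and that $t_\gamma N_L=N_L$ for all $\gamma$ in a subgroup $\Gamma'\subset\Gamma$ of finite index. It remains to deduce admissibility from these two properties.

Shrinking $\Gamma'$, we have $t_\gamma G_L=G_L$ for $\gamma\in\Gamma'$. By Lemma \ref{lem:res}(3) this holds term by term. By Lemma \ref{lem:res}(4) the integral roots span $\fh^+$ modulo $\delta$, and we may assume that $t_{\Gamma'}\subset W_L$.

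Let $L_\fk(\xi)$ be the direct summand of $L$ given by Proposition \ref{prop:block}. If $\fh^+$ contains no odd root, its numerator is, up to sign, the part of $G_L$ with exponents in $W\xi$. Otherwise $\fg$ is $osp_{2m+1|2}$ or $G(3)$, and the parity of a vector of $L$ is a function of its weight. We then keep only the exponents of the relevant parity, a condition which $W_L$ preserves. In both cases the numerator of $L_\fk(\xi)$ is fixed by $t_{\Gamma'}$. So $\xi$ is regular dominant by Proposition \ref{prop:Lie}, and $L$ is admissible by Lemma \ref{lem:prop}.
\end{proof}

\section{Modification of numerators of admissible modules.}
\label{sec:suff}

In this section $\kappa\in\QQ_{>0}$, $\dim\fh^-=1$ and $\fg\neq ps\ell_{2|2}$. We use the familiar method of subtracting Appell functions with matching poles; cf.\ \cite{Z}, \cite{DMZ}.

After rescaling the form, every isotropic root of $\fg$ is, up to sign, of the form $\beta=\eps+\eps'$. Here $\eps'\in\fh^-$ is fixed, $\eps\in\fh^+$ depends on $\beta$, and $(\eps|\eps)=1=-(\eps'|\eps')$. For $\mu\in\fh$ put $E_\mu=q^{(\mu|\mu)/2\kappa}e^{2\pi i(\mu|z)}$. By a theta series on a rational subspace of $\fh^+$ we mean a linear combination of sums $\sum E_\mu$ over rational cosets of rational lattices which span this subspace. Zwegers' functions are
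\[ R=\sum_b\Bigl(\mathrm{sgn}\,b-\mathrm{erf}\Bigl(\Bigl(b-\kappa\frac{\Im(\eps'|z)}{\Im\tau}\Bigr)\sqrt{\frac{2\pi\Im\tau}{\kappa}}\,\Bigr)\Bigr)E_{b\eps'}, \]
where $b$ runs over a two-sided arithmetic progression in $\QQ$. Let $\cZ$ be the span of the functions $\Theta R$ and $\Theta E_{b\eps'}$, $b\in\CC$, where $\Theta$ is a theta series on $\fh^+$. Its elements are real analytic on $X$ and elliptic. The corrections used in \cite{KW2} lie in $\cZ$.

For a positive integer $n$ with $\kappa n\in2\ZZ$, put
\begin{equation}\label{eq:Phi}
\Phi_{\beta,n}=\sum_{j\in\ZZ}t_{jn\eps}\,\frac1{1-e^{2\pi i(\beta|z)/n}}.
\end{equation}
This is the function $\Phi^{[m;0]}(\tau,z_1,z_2)$ of \cite{KW3}, with $m=\kappa n^2/2$ and $z_{1,2}=(\eps\pm\eps'|z)/n$. By \cite{Z}, in the form given in \cite[Theorem 1.1]{KW3}, it has a modification $\tilde\Phi_{\beta,n}$ with the following properties. The difference $\tilde\Phi_{\beta,n}-\Phi_{\beta,n}$ is a finite sum of theta series on $\mathbb R\eps$ multiplied by functions $R$ or $E_{b\eps'}$. The function $\tilde\Phi_{\beta,n}$ is fixed by $SL_2(\ZZ)$ in weight $1$, and by $t_{n\eps}$, $p_{n\eps}$, $t_{n\eps'}$, $p_{n\eps'}$.

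Let $\cP$ be the span of the functions $\Theta E_{b\eps'}$ and $t_{j\eps}p_{l\eps}(\Theta'\Phi_{\beta,n})$, where $j,l\in\ZZ$ and $\Theta'$ is a theta series on $\fh^+\cap\eps^\perp$.

\begin{lemma}\label{lem:polar}
Let $f\in\cP$, or let $f=N_L$ with $L$ admissible. For every sufficiently divisible $n$,
\begin{equation}\label{eq:polar}
f=\sum_\beta\sum_{j,l=0}^{n-1}t_{j\eps}p_{l\eps}(\Theta'_{\beta,j,l}\Phi_{\beta,n})+\sum_b\Theta_bE_{b\eps'},
\end{equation}
where the last sum is finite, and the $\Theta'_{\beta,j,l}$ are determined by the residues of $f$.
\end{lemma}

\begin{proof}
The function $f$ is elliptic, and it is killed by the heat operator $4\pi i\kappa\,\partial_\tau-\Delta_z$. For $N_L$ the latter follows from the action of the Casimir operator. On $\Omega$ the function $f$ has at most simple poles, along the divisors $(\beta|z)\in\ZZ+\tau\ZZ$ with $\beta$ odd. There is no pole if $(\beta|\beta)\neq0$, since the heat operator would turn it into a pole of order three.

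Let $\beta$ be isotropic, and let $r$ be the residue of $(t_{j\eps}p_{l\eps})^{-1}f$ along $(\beta|z)=0$. The polar term of order two in the heat equation shows that $r$ is constant in the direction $\beta$. Since $\dim\fh^-=1$, no isotropic root other than $\pm\beta$ is orthogonal to $\beta$. So $r$ has no poles, and it is a holomorphic function of $\tau$ and of the variables of $\fh^+\cap\eps^\perp$. The polar term of order one shows that $r$ satisfies the heat equation in these variables. Being elliptic, it is a theta series \cite[Chapter 13]{K}.

This determines $\Theta'_{\beta,j,l}$ in such a way that $f$ minus the first sum in (\ref{eq:polar}) is holomorphic on $\Omega$. By the heat equation, the difference has an expansion $\sum c(\mu,b)E_{\mu+b\eps'}$. Here $\mu$ runs over a rational lattice in $\fh^+$, $b$ runs over finitely many arithmetic progressions with real difference, and $c$ is periodic in $\mu$. The powers of $q$ are bounded below in all the functions involved. Hence $\Re b^2$ is bounded above, and only finitely many $b$ occur.
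\end{proof}

\begin{lemma}\label{lem:uniq}
For $f\in\cP$ there is a unique $\tilde f\in f+\cZ$ which is fixed by $t_{n\eps'}$ for some $n\geq1$. It is determined by the residues of $f$. The space $\tilde\cP$ of all the $\tilde f$ is $SL_2(\ZZ)$-invariant, and each of its elements is fixed by a subgroup of finite index.
\end{lemma}

\begin{proof}
To obtain $\tilde f$, replace $\Phi_{\beta,n}$ by $\tilde\Phi_{\beta,n}$ in (\ref{eq:polar}) and drop the last sum. The group $SL_2(\ZZ)$ permutes the functions $t_{j\eps}p_{l\eps}\tilde\Phi_{\beta,n}$, $j,l\in\ZZ/n\ZZ$, up to roots of unity of bounded order. It also preserves the space of theta series, each of which is fixed by a subgroup of finite index. This gives the last assertion.

For uniqueness, let $C\in\cZ$ be fixed by $t_{n\eps'}$. Write
\[ C=\textstyle\sum\bigl(c_0(\mu,b)-c_1(\mu,b)\,\mathrm{erf}(\cdots)\bigr)E_{\mu+b\eps'}. \]
Then $c_1$ is periodic in $b$, and $c_0=c_1\,\mathrm{sgn}\,b$ for all but finitely many $b$. The operator $t_{n\eps'}$ shifts both coefficients by $\kappa n$ in $b$. Passing to a multiple of $n$ which preserves $c_1$, we see that $c_0$ is periodic in $b$ as well. Hence $c_0=c_1=-c_1$, and $C=0$.
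\end{proof}

By uniqueness, $\tilde N_L$ coincides with the modified numerator of \cite{KW2} whenever the latter is defined. Lemmas \ref{lem:polar} and \ref{lem:uniq} give the following theorem.

\begin{theorem}\label{th:suff}
Let $\dim\fh^-=1$ and $\fg\neq ps\ell_{2|2}$, and let $L$ be admissible. Then $N_L$ extends meromorphically to $X$, and $\tilde N_L\in N_L+\cZ$ is modular. It is non-zero if and only if $N_L$ has a pole. \hfill$\Box$
\end{theorem}

\section{Modular invariance of modified normalized supercharacters of $\hat{s\ell}_{2|1}$- and $\hat{osp}_{3|2}$-modules.}

Let $\fg=s\ell_{2|1}$ or $osp_{3|2}$. We measure the level $k$ as in \cite{KW2}, so that $h^\vee=1$ or $\frac12$. For $s\ell_{2|1}$ and $k<-1$ the algebra $\fk$ is abelian, and there are no admissible modules. For the remaining non-critical $k\in\QQ$ we have $\fk=s\ell_2$. Its coroot is $\alpha^\vee=\sigma\eps$, and its level in the standard normalization is $k'$, where
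\[ (\sigma,k')=(1,k)\ \text{ if }k>-h^\vee,\qquad(\sigma,k')=(2,-4k)\ \text{ if }k<-h^\vee. \]
Let $M$ be the denominator of $k'$. On functions of the same degree as $G_L$, put $g_{j,l}=e^{2\pi ik'jl}t_{j\alpha^\vee}p_{l\alpha^\vee}$, and consider the equations
\begin{equation}\label{eq:anti}
g_{M,0}G=g_{0,M}G=G,\qquad\iota G=-G,\qquad\text{where }\ \iota=\frac1M\sum_{j,l=0}^{M-1}g_{j,l}\,r_\alpha.
\end{equation}
On the solutions of the first two equations, $g_{j,l}$ depends only on $j$ and $l$ modulo $M$. The group $SL_2(\ZZ)$ permutes the $g_{j,l}$ and commutes with $r_\alpha$. So it preserves the system (\ref{eq:anti}).

On the eigenspace of $p_{\alpha^\vee}$ with eigenvalue $e^{2\pi ik'j}$, summation over $l$ gives $\iota=t_{j\alpha^\vee}r_\alpha$. This is the reflection in the integral root $\alpha-j\delta$. Hence $\iota$ is an involution. For a series $G$, the system (\ref{eq:anti}) says that in each coset of the root lattice which occurs, the integral Weyl group is infinite and $G$ is anti-invariant under it.

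Let $\cP_k\subset\cP$ and $\tilde\cP_k\subset\tilde\cP$ consist of the functions $f$ for which $fF^-$ satisfies (\ref{eq:anti}).

\begin{lemma}\label{lem:dim}
The map $f\mapsto\tilde f$ sends $\cP_k$ onto $\tilde\cP_k$. The space $\tilde\cP_k$ is $SL_2(\ZZ)$-invariant and has dimension $(\sigma M)^2$. In a suitable basis $SL_2(\ZZ)$ acts on it by monomial matrices.
\end{lemma}

\begin{proof}
The function $F^-$ is fixed up to sign by $t_\eps$, $p_\eps$ and $r_\alpha$. So (\ref{eq:anti}) becomes a system of equations for $f$ in these three operators. They preserve $\cP$ and $\cZ$, and hence commute with $f\mapsto\tilde f$ by Lemma \ref{lem:uniq}. Surjectivity follows by averaging over $g_{M,0}$ and $g_{0,M}$, whose orbits are finite, and then applying $\frac12(1-\iota)$. Invariance holds because $F^-$ is a Jacobi form with a multiplier, up to a power of $q$.

An element of $\tilde\cP$ is determined by one constant for each divisor $(\pm\eps+\eps'|z)=j\tau+l$. By (\ref{eq:polar}), any periodic family of constants occurs. The first two equations in (\ref{eq:anti}) leave one free constant for each sign and each $(j,l)\in(\ZZ/\sigma M\ZZ)^2$. The involution $\iota$ exchanges the two signs, so the constants for one sign are coordinates on $\tilde\cP_k$. The group $SL_2(\ZZ)$ permutes the corresponding classes of divisors.
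\end{proof}

\begin{lemma}\label{lem:ray}
Let $\beta$ be a positive isotropic odd root of $\hat\fg$, and let $\mu$ have level $\kappa$, with $(\mu|\beta)=0$. Then $e^\mu/(1-e^{-\beta})$ is the numerator of a highest weight module.
\end{lemma}

\begin{proof}
Let $M_s$ be the Verma module of highest weight $\mu+s\beta-\hat\rho$, and let $L_s$ be its irreducible quotient. For all but countably many $s\in\CC$, the only vanishing factor of the Shapovalov determinant is the one attached to $\beta$. The Jantzen sum formula (see \cite{GK1}) then reads
\[ J_s:=\sum_{i>0}\ch^+M_s^i=\frac{e^{\mu+(s-1)\beta}}{\hat R^+(1+e^{-\beta})}. \]
So $J_{s+1}=\ch^+M_s-J_s\leq\ch^+L_s$. On the other hand, $J_{s+1}$ is a sum of characters of modules, and its highest weight is that of $L_s$. Hence $\ch^+L_s=J_{s+1}$.

Now regard $s$ as a variable. The quotient of the Verma module over $\CC[s]$ by the radical of the Shapovalov form has free weight spaces, whose ranks are given by this character. Its specialization at $s=0$ is the required module.
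\end{proof}

\begin{proposition}\label{prop:span}
The space $\cP_k$ is spanned by the numerators of the admissible modules of level $k$.
\end{proposition}

\begin{proof}
These numerators lie in $\cP_k$ by Lemma \ref{lem:polar}. Conversely, let $f\in\cP_k$. Use the identity $(1-y^{1/n})^{-1}=\sum_{i=0}^{n-1}y^{i/n}/(1-y)$ in (\ref{eq:Phi}). It shows that $f$ is a finite linear combination of series $\sum_jt_{jn\eps}e^\mu$ and $\sum_jt_{jn\eps}\bigl(e^\mu/(1-e^{-\beta})\bigr)$, where $(\mu|\mu)=(\mu|\beta)=0$ and $n$ is even.

By Lemma \ref{lem:ray}, each of these series is the numerator of a direct sum of highest weight modules of suitable parities. This direct sum lies in $\cO(\cS)$, where $\cS=W\{\mu,\mu+\beta\}+\cE$. Hence $fF^-=\sum_Lm_LG_L$, a locally finite sum over the irreducible subquotients of these modules, taken up to parity. We may treat each coset of the root lattice separately. By (\ref{eq:anti}), its integral Weyl group is infinite, and the sum is anti-invariant.

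Let $\alpha'$ be a simple integral root. We claim that if $m_L\neq0$, then $\xi(\alpha'^\vee)>0$ for all subquotients $L_\fk(\xi)$ of $L$. By (\ref{eq:En}) and Lemma \ref{lem:tw}(4), we may assume that $\alpha'$ is simple for $\hat\fk$. The claim is then that $f_{\alpha'}$ is locally nilpotent on $L$.

Discard the terms for which this holds. The remaining sum is still anti-invariant under $r_{\alpha'}$. Suppose that it is not empty. Choose positive roots of $\hat\fg$ for which $\alpha'$ or $\alpha'/2$ is simple, and let $\Lambda$ be maximal among the highest weights of the remaining modules. Anti-invariance gives $(\Lambda+\hat\rho_\fk)(\alpha'^\vee)>0$, that is, $\Lambda(\alpha'^\vee)\in\ZZ_{\geq0}$. Then $f_{\alpha'}$ is locally nilpotent on $L(\Lambda)$, a contradiction.

Thus every $L$ with $m_L\neq0$ is admissible. Write the finite part of its shifted highest weight $\lambda$ as $a\eps+b\eps'$. By admissibility, $a$ takes finitely many values. Since $(\lambda|\lambda)=0$ and $\lambda[x_0]$ is bounded above, so does $b$. The sum is therefore finite.
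\end{proof}

Condition (\ref{eq:H}) holds in rank two. Combining Theorems \ref{th:main} and \ref{th:suff} with Lemma \ref{lem:dim} and Proposition \ref{prop:span}, we obtain the following theorem.

\begin{theorem}\label{th:rank2}
Let $\fg=s\ell_{2|1}$ or $osp_{3|2}$, and let $k\in\CC$, $k\neq-h^\vee$.
\begin{list}{}{}
\item (1) An irreducible highest weight $\hat\fg$-module of level $k$ is modifiable if and only if it is admissible. In that case the correction can be taken in $\cZ$.
\item (2) Such modules exist if and only if $k\in\QQ$ and, for $s\ell_{2|1}$, $k>-1$.
\item (3) For these $k$, their modified normalized supercharacters span an $SL_2(\ZZ)$-invariant space, on which $SL_2(\ZZ)$ acts by monomial matrices in a suitable basis. If $k>-h^\vee$, its dimension is $M^2$, where $M$ is the denominator of $k$. If $k<-h^\vee$, its dimension is $4M^2$, where $M$ is the denominator of $4k$. \hfill$\Box$
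\end{list}
\end{theorem}

\section{Arbitrary corrections for $\hat{s\ell}_{n|1}$ and $\hat{osp}_{2|2n}$.}

Let $\fg=s\ell_{n|1}$ or $osp_{2|2n}$, $n\geq2$. Recall that $L$ is atypical if $\lambda$ is orthogonal to an odd root of $\hat\fg$. All odd roots of $\fg$ are isotropic and are non-zero on the center of $\fg_{\bar0}$. Hence every odd root of $\hat\fg$ becomes simple, up to sign, after a chain of odd reflections. Such a reflection changes $\lambda$ only if its root is orthogonal to $\lambda$. So for an atypical $L$ we may assume that $(\lambda|\beta)=0$ for an odd simple root $\beta$.

\begin{theorem}\label{th:cont}
Let $L$ be an atypical irreducible highest weight $\hat\fg$-module of non-critical level. The following are equivalent:
\begin{list}{}{}
\item (1) $N_L$ extends meromorphically to $X$, and $N_L+C$ is modular for some continuous function $C$;
\item (2) $L$ is admissible.
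\end{list}
In this case $\tilde N_L\neq0$.
\end{theorem}

\begin{proof}
The only weight of $L$ on the line $\Lambda+\CC\beta$ is $\Lambda$. Hence the restriction $r$ of $(1-e^{-\beta})N_L$ to the hyperplane $\beta=0$ contains $e^\lambda$ with coefficient $\pm1$, and $N_L$ has a pole. If $L$ is admissible, then $\fh^-$ lies in the center of $\fg_{\bar0}$, and Theorem \ref{th:suff} gives (1) and $\tilde N_L\neq0$.

Assume (1). Apply Lemma \ref{lem:mod} to the class of $N_L$ modulo continuous functions. It shows that $\kappa\in\QQ_{>0}$, and that $(t_\gamma-1)N_L$ is holomorphic for all $\gamma$ in a subgroup $\Gamma'\subset2\Gamma$ of finite index. So $(t_\gamma-1)G_L$ vanishes on the hyperplanes of all odd roots. In other words:
\begin{equation}\label{eq:lines}
\parbox{0.85\textwidth}{the sum of the coefficients of $G_L$ along a line $\xi+\CC\beta'$, with $\beta'$ odd, does not change when the line is moved by $t_\gamma$, $\gamma\in\Gamma'$.}
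\end{equation}
This sum is $\pm1$ for the line $\Lambda+\hat\rho_\fk+\CC\beta$. Lemma \ref{lem:res}(4), applied at a point $x$ with $\beta[x]=0$, now shows that the integral roots span $\fh^+$ modulo $\delta$. Hence $\fk$ is simple, $B=\fh^+\oplus\fh^-$ and $\Omega=X$. Since $(\lambda|\beta)=(\lambda|\lambda)=0$, the weight $\lambda$ is real.

The module $L$ is a quotient of the parabolic Verma module with character $e^\lambda/(\hat R^+(1+e^{-\beta}))$. So in Lemma \ref{lem:res}(2) we may take for the $\xi_j$ the weights $\lambda+\phi$, where $\phi$ runs over the exponents of $F^+/(1+e^{-\beta})$, with multiplicities. For such $\phi$, both $\phi$ and $\phi-\beta$ lie in $\cE$.

Choose a generic $s\in(0,1)$, put $\mu=\lambda+s\beta$, and let $\kappa x$ be the finite part of $\mu$. Then $\pm\beta$ are the only odd roots vanishing at $\hat x$. So $F^+/(1+e^{-\beta})$ has a single term $e^{\phi_0}$ which is maximal at $x$, and the maximal elements of $\cE$ are $\phi_0$ and $\phi_0-\beta$. Put $\Xi=\lambda+\phi_0$. For $w\in W$, formula (\ref{eq:par}) for the orbit of $\mu$ gives
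\[ (w\xi_j)[x]=(w\mu)[x]+(1-s)\,(w\phi)[x]+s\,(w(\phi-\beta))[x]\leq\Xi[x]. \]
Equality forces $wx=x$ and $w\mu=\mu$, and then $\phi=\phi_0$. Such a $w$ preserves the sets $\{\pm\beta\}$ and $\{\phi_0,\phi_0-\beta\}$, and it acts trivially on $\fh^-$. So it fixes $\beta$, $\phi_0$ and $\Xi$.

Thus $\Xi$ is the only element of $\bigcup_jW\xi_j$ which is maximal at $x$, and only one index $j$ has $\xi_j\in W\Xi$. This has two consequences. First, $L^{[\Xi]}$ is a self-dual quotient of $M_\fk(\Xi)$, so it is either $0$ or $L_\fk(\Xi)$. Second, for $w\in W$, the only possible exponent of $G_L$ on the line $w(\Xi+\CC\beta)$ is $w\Xi$.

We show that $L^{[\Xi]}\neq0$. As in the proof of Lemma \ref{lem:polar}, the function $r$ is holomorphic on the whole hyperplane $\beta=0$ in $X$, so it has only one Fourier expansion. Write $r$ as the restriction of $G_L\cdot(1-e^{-\beta})/F^-$, and expand the second factor at $\hat x$. Its leading term is $\pm e^{-\phi_0}$. So the coefficient of $e^\lambda$ in $r$ is, up to sign, the coefficient of $e^\Xi$ in $G_L$, and the latter is non-zero.

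Hence $L^{[\Xi]}=L_\fk(\Xi)$. By (\ref{eq:lines}), its numerator is fixed by $t_{\Gamma'}$. Proposition \ref{prop:Lie} and Lemma \ref{lem:prop} now show that $L$ is admissible.
\end{proof}

\begin{thebibliography}{DMZ}
\bibitem[AS]{AS} H.~H.~Andersen, C.~Stroppel, Twisting functors on $\cO$, Represent. Theory 7 (2003).
\bibitem[Ar]{Ar} S.~Arkhipov, Algebraic construction of contragradient quasi-Verma modules in positive characteristic, Adv. Stud. Pure Math. 40 (2004).
\bibitem[DMZ]{DMZ} A.~Dabholkar, S.~Murthy, D.~Zagier, Quantum black holes, wall crossing, and mock modular forms, arXiv:1208.4074.
\bibitem[DGK]{DGK} V.~Deodhar, O.~Gabber, V.~G.~Kac, Structure of some categories of representations of infinite-dimensional Lie algebras, Adv. Math. 45 (1982).
\bibitem[GK1]{GK1} M.~Gorelik, V.~G.~Kac, On simplicity of vacuum modules, Adv. Math. 211 (2007).
\bibitem[GK2]{GK2} M.~Gorelik, V.~G.~Kac, Characters of highest weight modules over affine Lie algebras are meromorphic functions, arXiv:0704.2876.
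\bibitem[GK3]{GK3} M.~Gorelik, V.~G.~Kac, Characters of (relatively) integrable modules over affine Lie superalgebras, arXiv:1406.6860.
\bibitem[GK4]{GK4} M.~Gorelik, V.~G.~Kac, (Quasi-)admissible modules over symmetrizable Kac--Moody superalgebras, arXiv:2512.00460.
\bibitem[GS]{GS} M.~Gorelik, V.~Serganova, Snowflake modules and Enright functor for Kac--Moody superalgebras, Algebra Number Theory 16 (2022).
\bibitem[K]{K} V.~G.~Kac, Infinite-dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem[KK]{KK} V.~G.~Kac, D.~Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979).
\bibitem[KW0]{KW0} V.~G.~Kac, M.~Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, Proc. Nat. Acad. Sci. USA 85 (1988).
\bibitem[KW1]{KW1} V.~G.~Kac, M.~Wakimoto, Representations of affine superalgebras and mock theta functions, arXiv:1308.1261.
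\bibitem[KW2]{KW2} V.~G.~Kac, M.~Wakimoto, Representations of affine superalgebras and mock theta functions II, arXiv:1402.0727.
\bibitem[KW3]{KW3} V.~G.~Kac, M.~Wakimoto, Representations of affine superalgebras and mock theta functions III, arXiv:1505.01047.
\bibitem[KW4]{KW4} V.~G.~Kac, M.~Wakimoto, Representations of superconformal algebras and mock theta functions, arXiv:1701.03344.
\bibitem[KT1]{KT1} M.~Kashiwara, T.~Tanisaki, Characters of irreducible modules with non-critical highest weights over affine Lie algebras, arXiv:math/9903123.
\bibitem[KT2]{KT2} M.~Kashiwara, T.~Tanisaki, Parabolic Kazhdan--Lusztig polynomials and Schubert varieties, J. Algebra 249 (2002).
\bibitem[V]{V} D.~Vogan, The algebraic structure of the representations of semisimple Lie groups I, Ann. of Math. 109 (1979).
\bibitem[Z]{Z} S.~Zwegers, Mock theta functions, Ph.D. thesis, Utrecht, 2002.
\end{thebibliography}

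\end{document}
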